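# A kernelization dichotomy for Vertex Cover over subgraph-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For which graph classes $\mathcal F$ does Vertex Cover have a polynomial kernel when parameterized by the vertex-deletion distance to $\mathcal F$? The answer was known for minor-closed classes. We give it for all classes closed under subgraphs and disjoint unions, and for all classes closed under topological minors or under odd minors. Assuming NP ⊄ coNP/poly, a polynomial kernel exists exactly when the minimal blocking sets in $\mathcal F$ have bounded size. We also characterize this condition by a depth parameter and by two families of excluded subgraphs.

## 1. Introduction

An instance of **VC/$\mathcal F$** consists of a graph $G$, an integer $k$, and a *modulator* $X\subseteq V(G)$ with $G-X\in\mathcal F$. The question is whether $G$ has a vertex cover of size at most $k$. The parameter is $|X|$.

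Let $\alpha$ denote the independence number. A set $Y$ *blocks* a graph $H$ if $\alpha(H-Y)<\alpha(H)$; elements of $Y$ outside $H$ are ignored. Let $\operatorname{mmbs}(H)$ be the largest size of an inclusion-minimal blocking set, or $0$ if $H$ is empty.

### Previous results

Polynomial kernels are known when $\mathcal F$ consists of forests (Jansen and Bodlaender [12]), graphs of bounded treedepth (Bougeret and Sau [6]), or bipartite graphs (Kratsch and Wahlström [14]). The strongest general results are the following.

* Hols, Kratsch and Pieterse [10] gave randomized polynomial kernels for bounded elimination distance to bipartite graphs and to certain LP-defined classes. They also proved that bounded mmbs is necessary if $\mathcal F$ is closed under disjoint union.
* Bougeret, Jansen and Sau [4] settled the **minor-closed** case. Assuming NP ⊄ coNP/poly, a polynomial kernel exists if and only if mmbs is bounded, or equivalently, if and only if bridge-depth is bounded.

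The authors of [4] left open the extension to classes that may contain all bipartite graphs. They proposed a parameter, *bipartite-contraction-depth*, but observed that Reed's Escher walls [15] defeat their lower-bound argument. The characterization of subgraph-closed classes is raised again in [5] for hitting $K_t$, of which Vertex Cover is the case $t=2$. In December 2025, Bougeret, Brandwein and Sau [3] wrote that "for non-minor-closed graph classes, we are still far from a dichotomy."

### New results

A *root* of $H$ is a set $T\subseteq V(H)$ such that $H[T]$ is bipartite and every component of $H-T$ has at most one neighbour in $T$. The empty graph has *depth* $0$. For other graphs,
$$\operatorname{depth}(H)=1+\min\{\operatorname{depth}(H-T): T\text{ is a nonempty root of }H\}.$$
This is a deletion version of the parameter proposed in [4], with roots modelled on those of [5].

We use two families of obstructions.

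* The *triangle path* $\Delta_t$ consists of disjoint triangles $a_ib_iy_i$ for $1\le i\le t$, together with the edges $b_ia_{i+1}$.
* For $t\ge3$ let $m=2t$. An *arc of length $\ell$* is a set $\{i,\dots,i+\ell-1\}\subseteq\mathbb Z_m$. The vertices of the *Möbius wall* $Q_t$ are all arcs of lengths $2,\dots,m-2$ and the $t$ singletons $\{i\}$ with $i$ even. Two vertices are adjacent if they are disjoint and their lengths sum to $m$ or $m-1$. All degrees are $2$ or $3$.

An *odd subdivision* replaces every edge by a path of odd length.

**Theorem 1 (dichotomy).** *Let $\mathcal F$ be a nonempty subgraph-closed class. Consider the following statements.*

1. *VC/$\mathcal F$ has a polynomial kernel.*
2. *mmbs is bounded on $\mathcal F$.*
3. *Depth is bounded on $\mathcal F$.*
4. *For some $t\ge 3$, the class $\mathcal F$ contains no odd subdivision of $\Delta_t$ and none of $Q_t$.*

*Statements 2, 3 and 4 are equivalent and imply 1. If NP ⊄ coNP/poly, all four are equivalent whenever at least one of the following holds:*

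* *(a) $\mathcal F$ is closed under disjoint union;*
* *(b) $H\in\mathcal F$ whenever some odd subdivision of $H$ is in $\mathcal F$.*

Condition (b) holds for all classes closed under minors, topological minors or odd minors. Section 6 shows that Theorem 1 is false if both (a) and (b) are dropped.

The two main ingredients are a structure theorem and a kernel.

**Theorem 2 (structure).** *For every $t\ge3$, every graph of sufficiently large depth has a subgraph that is an odd subdivision of $\Delta_t$ or of $Q_t$.*

**Theorem 3 (kernel).** *There is an absolute constant $c$ such that, for every $d\ge2$, Vertex Cover parameterized by a modulator $X$ to depth at most $d$ has a kernel of size $O_d(|X|^{c2^d})$. It has no kernel of size $O(|X|^{2^{d-2}})$ unless NP ⊆ coNP/poly.*

The kernel is new already for depth $2$. For example, grids with a triangle attached at every vertex have depth $2$, but unbounded bridge-depth and unbounded elimination distance to bipartite graphs.

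We also obtain a lower bound for a class on which Vertex Cover is polynomial-time solvable (see [7]).

**Corollary 4.** *Unless NP ⊆ coNP/poly, Vertex Cover has no polynomial kernel parameterized by a modulator to graphs without two disjoint odd cycles.*

### Method

Araújo, Bougeret, Campos and Sau [1] compute mmbs on graphs of bounded treewidth. Their key idea is to record, for each state of a separator, whether a set blocks the independent sets that are optimal *subject to that state*. They pass between separators by classifying vertices according to criticality.

We apply this idea to all vertices of a root at once. A useful choice in the modulator can block both conditional optima at only a few root vertices. At every other root vertex, the whole attached piece behaves like a single vertex or a single edge. This gives the kernel. The converse rests on showing that Escher-type walls contain large minimal blocking sets, through the graphs $Q_t$.

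### Results used without proof

Besides textbook facts, we use the following.

**(K1)** Almost 2-SAT asks whether a 2-CNF formula can be made satisfiable by deleting at most $p$ clauses. It has a kernel of size polynomial in $p$. The kernel of [14] is randomized, and a recent preprint of Koana and Kumabe [13] makes it deterministic. All our reductions are deterministic, so our kernels are deterministic by [13], and randomized if one relies only on [14].

**(K2)** [10, Theorem 1] Suppose $\mathcal F$ is closed under disjoint union and some member has a minimal blocking set of size $b$. Then VC/$\mathcal F$ has no kernel of size $O(|X|^{b-\varepsilon})$ for any $\varepsilon>0$, unless NP ⊆ coNP/poly.

**(K3)** [2] Vertex Cover parameterized by a modulator to a single clique has no polynomial kernel, unless NP ⊆ coNP/poly.

**(K4)** [8] An *$A$-path* has distinct ends in $A$ and no other vertex in $A$. For every vertex set $A$ and every $h\ge1$, either there are $h$ disjoint odd $A$-paths, or some set of at most $2h-2$ vertices meets every odd path with both ends in $A$.

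**(K5)** For every $n\ge3$ there is $g(n)$ with the following property. Let $\mathcal B$ be a family of pairwise intersecting connected subgraphs of $H$ that cannot be hit by at most $g(n)$ vertices. Then $H$ contains an $n$-wall $W$ (defined in Section 5) such that, whenever $|Z|<n$, all members of $\mathcal B$ and all columns of $W$ that avoid $Z$ lie in one component of $H-Z$.

Statement (K5) is the theorem that every tangle of large order dominates a large wall ([16]; see [9, Theorem 2.6]), applied to the tangle defined by $\mathcal B$.

## 2. Preliminaries

Throughout, "disjoint" means vertex-disjoint.

**Blocking sets.** A blocking set $Y$ is minimal if and only if, for every $y\in Y$, some maximum independent set meets $Y$ exactly in $y$. In that case $\alpha(H-Y)=\alpha(H)-1$.

We recall why bipartite graphs have $\operatorname{mmbs}\le2$. Suppose three maximum independent sets meet a blocking set $Y$ in three different single vertices. Fix a maximum matching. By König's theorem, each of the three sets contains all unmatched vertices and exactly one end of each matching edge. The vertices lying in at least two of the sets therefore form a maximum independent set. It avoids $Y$, a contradiction.

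**Parity.** In a 2-connected non-bipartite graph, any two distinct vertices can be linked to an odd cycle by two disjoint, possibly trivial, paths. Hence they are joined by paths of both parities.

In a connected graph, all $u$–$v$ paths traverse the same blocks, entering and leaving each at the same vertices. So both parities occur if and only if one of these blocks is non-bipartite. In that case $u$ and $v$ can be linked to an odd cycle by two disjoint paths.

**Roots.** A root restricts to a root of any subgraph, and a union of roots of different components is a root. Thus depth is monotone under subgraphs and equals the maximum depth of a component. A single vertex is a root, so
$$\operatorname{depth}(H)\le\operatorname{depth}(H-Z)+|Z|.$$
A path with both ends in a root stays inside that root. The vertex set of a connected union of bipartite blocks is a root.

For connected $H$ and $v\in V(H)$, let $T(H,v)$ be the set of vertices reachable from $v$ along edges of bipartite blocks. This is a root. By the parity facts, **every vertex outside $T(H,v)$ is joined to $v$ by paths of both parities**.

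Moreover, $T(H,v)$ contains every root $T$ with $v\in T$. Indeed, $H[T]$ is connected and contains every cycle through any of its edges, so its edges lie in bipartite blocks of $H$.

Consequently, for fixed $d$ we can test whether the depth is at most $d$ in polynomial time: in each component $C$, try all sets $T(C,v)$ and recurse. For a nonempty graph $H$ of depth at most $d$, this finds a root $T$ that meets every component and satisfies $\operatorname{depth}(H-T)\le d-1$.

## 3. Conditional blocking and the kernel

Let $T$ be a root meeting every component of $H$. For $v\in T$, the *piece* $H_v$ is the subgraph induced by $v$ and the components of $H-T$ adjacent to $v$. The pieces partition $V(H)$, and the only edges between them are those of $H[T]$. Hence, for every set $Y$,
$$\alpha(H-Y)=\max_{\substack{A\subseteq T\\ A\text{ independent}}}\Big(\sum_{v\in A}\alpha(H_v-Y)+\sum_{v\in T\setminus A}\alpha(H_v-v-Y)\Big).\tag{1}$$

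Call $v$ *critical* if it lies in every maximum independent set of $H_v$. Equivalently, $\alpha(H_v-N[v])=\alpha(H_v-v)$. By (1), $\alpha(H)$ equals $\alpha(H-T)$ plus the independence number of the bipartite graph induced by the critical vertices. By induction, $\alpha$ is computable in polynomial time on graphs of any fixed depth.

We say that $Y$ *touches* $v$ if it blocks at least one of $H_v$ and $H_v-v$. It *damages* $v$ if it blocks both. Both properties pass to supersets of $Y$.

Define the *stub* of $v$ as follows. If $v$ is critical, the stub is the single vertex $v$, and we put $v^*=v$. Otherwise it is an edge $vv^*$, where $v^*$ is a new vertex.

**Lemma 5.**

*(a) If $Y$ damages $q$ vertices of $T$, then $\alpha(H-Y)\le\alpha(H)-q$.*

*(b) Suppose $Y$ damages no vertex of $T_0\subseteq T$. Obtain $H^*$ from $H$ by replacing $H_v$ by the stub of $v$ for every $v\in T_0$, and put*
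$$Y^*=\Big(Y\setminus\bigcup_{v\in T_0}V(H_v)\Big)\cup\{v^*:v\in T_0,\ Y\text{ touches }v\}.$$
*Then $\alpha(H-Y)=\alpha(H^*-Y^*)+\sum_{v\in T_0}(\alpha(H_v)-1)$.*

*Proof.* (a) For every $A$, the term of a damaged vertex in (1) is at least one smaller than it is for $Y=\emptyset$. No term is larger.

(b) For $v\in T_0$, take the pair $(\alpha(H_v-Y),\ \alpha(H_v-v-Y))$ and subtract $\alpha(H_v)-1$ from both entries. The first entry exceeds the second by $0$ or $1$. At most one entry differs from its value at $Y=\emptyset$. So the pair is as follows.

| | $Y$ does not touch $v$ | $Y$ touches $v$ |
|---|---|---|
| $v$ critical | $(1,0)$ | $(0,0)$ |
| $v$ not critical | $(1,1)$ | $(1,0)$ |

These are exactly the corresponding pairs for the stub, with $v^*$ deleted in the last column. Now apply (1) to $H$ and to $H^*$. ∎

The next lemma extends the bound for bridge-depth in [4], which also passes to an auxiliary bipartite graph.

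**Lemma 6.** *Graphs of depth at most $d$ have $\operatorname{mmbs}\le2^d$. Moreover, if $\operatorname{depth}(H-T)\le d-1$ and $v\in T$, then:*

*(a) if $Y$ damages $v$, so does some subset of $Y$ of size at most $2^d$;*

*(b) if $Y$ touches $v$ without damaging it, some subset of $Y$ of size at most $2^{d-1}$ touches $v$.*

*Proof.* We use induction on $d$; the case $d=0$ is trivial. By induction, $H_v-v$ and $H_v-N[v]$ have $\operatorname{mmbs}\le2^{d-1}$.

If $Y$ blocks $H_v-v$, choose a blocking subset $Y_0$ of size at most $2^{d-1}$. It meets every maximum independent set of $H_v$ that avoids $v$.

If $Y$ blocks $H_v$, there is $Y_1\subseteq Y$ of size at most $2^{d-1}$ meeting every maximum independent set of $H_v$ that contains $v$. If there is no such independent set, take $\emptyset$. If $v\in Y$, take $\{v\}$. In the remaining case $Y$ blocks $H_v-N[v]$, and we take a minimal blocking subset.

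For (a), use $Y_0\cup Y_1$. For (b), use $Y_0$ if $Y$ blocks $H_v-v$. Otherwise $Y$ blocks only $H_v$, so $v$ is critical and $Y_1$ works.

Now let $Y$ be a minimal blocking set of $H$. If it damages some vertex, then $|Y|\le2^d$ by (a) and Lemma 5(a). Otherwise Lemma 5(b) applies with $T_0=T$ to $Y$ and to all its subsets. The graph $H^*$ is bipartite and is blocked by $Y^*$, so it is blocked by some $\{u^*,v^*\}\subseteq Y^*$, possibly with $u=v$. By (b), a subset of $Y$ of size at most $2^d$ touches both $u$ and $v$. This subset blocks $H$, so it equals $Y$. ∎

Put $e_d=\sum_{i=1}^d(2^i+1)\le 3\cdot2^d$.

**Lemma 7.** *Fix $d$. Let $R\subseteq V(G)$ satisfy $\operatorname{depth}(G[R])\le d$. Let $X$ be the set of neighbours of $R$ outside $R$, and let $x=|X|$. In polynomial time one can compute a graph $G'$, the integer $\alpha(G)-\alpha(G')$, and a set $\Omega$ such that:*

* *$G'$ arises from $G-R$ by adding a vertex set $R'$ with no neighbours outside $R'\cup X$;*
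* *$\Omega\subseteq R'$, the graph $G'[R'\setminus \Omega]$ is bipartite, and $|\Omega|=O_d((x+1)^{e_d})$.*

*Proof.* We use induction on $d$. The case $R=\emptyset$ is trivial. Otherwise let $H=G[R]$, and compute a root $T$ meeting all components with $\operatorname{depth}(H-T)\le d-1$. Say that $S\subseteq X$ touches or damages $v\in T$ if $N_G(S)$ does.

*Marking.* Borrowing a term from [12], call a nonempty subset of $X$ of size at most $2^d$ a *chunk*. The number $q$ of chunks is at most $(x+1)^{2^d}$. A chunk is *forbidden* if it damages more than $x$ vertices of $T$. Mark every vertex of $T$ that is damaged by a non-forbidden chunk. At most $xq$ vertices are marked. Let $T_0$ be the set of unmarked vertices of $T$, and put $c_0=\sum_{v\in T_0}(\alpha(H_v)-1)$.

*Construction.* Build $G_1$ from $G$ in three steps.

1. Replace each $H_v$ with $v\in T_0$ by its stub, turning $H$ into $H^*$. Stub vertices get no edges to $X$.
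2. For every chunk $U$, add a clique $K_U=\{z_{U,u}:u\in U\}$, and join $z_{U,u}$ to $u$.
3. If $U$ is not forbidden, add one more vertex $z_U$ to the clique $K_U$. Join $z_U$ to $v^*$ for every $v\in T_0$ touched by $U$.

We claim that
$$\alpha(G_1)=\alpha(G)-c_0+q.\tag{2}$$

Call $S\subseteq X$ *admissible* if it contains no forbidden chunk. By Lemma 6(a), an admissible $S$ damages no vertex of $T_0$. By Lemma 6(b), it touches $v\in T_0$ if and only if some chunk $U\subseteq S$ does. Let $Y_S$ be the set of vertices of $H^*$ that have a $G_1$-neighbour in $S\cup\{z_U:U\subseteq S\}$. Lemma 5(b) gives
$$\alpha(H-N_G(S))=\alpha(H^*-Y_S)+c_0.\tag{3}$$

Let $I$ be a maximum independent set of $G$, and let $S=I\cap X$. Then $|I\cap R|=\alpha(H-N_G(S))$. If $S$ were not admissible, Lemma 5(a) would give $|I\cap R|<\alpha(H)-x$. Replacing $I\cap(X\cup R)$ by a maximum independent set of $H$ would then enlarge $I$. So $S$ is admissible. Take the union of

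* $I\setminus R$,
* the vertex $z_U$ for every chunk $U\subseteq S$,
* one vertex $z_{U,u}$ with $u\notin S$ for every other chunk $U$, and
* a maximum independent set of $H^*-Y_S$.

This set is independent in $G_1$. By (3), it proves "$\ge$" in (2).

Conversely, choose a maximum independent set $I_1$ of $G_1$ with $S=I_1\cap X$ as small as possible. It meets every $K_U$: otherwise we could add some $z_{U,u}$ and drop $u$ if present. For $U\subseteq S$, the vertex of $I_1\cap K_U$ must be $z_U$. So $S$ is admissible and $I_1$ avoids $Y_S$. By (3),
$$|I_1|\le |I_1\cap V(G-R)|+q+\alpha(H-N_G(S))-c_0\le\alpha(G)+q-c_0.$$
This proves (2).

*Recursion.* For each marked $v$ in turn, apply the induction hypothesis to $V(H_v)\setminus\{v\}$. This set induces a graph of depth at most $d-1$, and its outside neighbours lie in $X\cup\{v\}$. Let $G'$ be the final graph. Let $\Omega$ consist of the cliques $K_U$, the marked vertices, and the sets returned by the recursive calls.

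Then $G'[R'\setminus\Omega]$ is the disjoint union of the bipartite graphs from the recursive calls and of $H[T_0]$ with some pendant vertices added. Also
$$|\Omega|\le(2^d+1)q+xq\big(1+O_d((x+2)^{e_{d-1}})\big)=O_d((x+1)^{e_d}).$$
Each step takes polynomial time, and the recursion has at most $d$ levels. ∎

**Proof of Theorem 3.** Apply Lemma 7 with $R=V(G)\setminus X$. We get an equivalent Vertex Cover instance $(G',k')$ and a set $X'=X\cup\Omega$ of size $O_d((|X|+1)^{e_d})$ such that $G'-X'$ is bipartite.

The rest is the standard reduction to Almost 2-SAT. Let $M$ be a maximum matching of $G'-X'$, and put $p=k'-|M|$. By König's theorem, the instance is trivial unless $0\le p<|X'|$. Take one variable per vertex and the following clauses:

* $(\neg u\vee\neg v)$ for each $uv\in M$;
* $(\neg u)$ for each vertex $u$ of $G'$ not covered by $M$;
* for each edge $uv$ of $G'$, $p+1$ pairs of clauses $(u\vee w),(\neg w\vee v)$, each pair with a fresh variable $w$.

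An assignment violating at most $p$ clauses describes a vertex cover. A vertex cover $C$ violates exactly $|C|-|M|$ clauses of the first two kinds, and extends to satisfy all clauses of the third kind. So the instances are equivalent.

Apply (K1). Then reduce back to Vertex Cover by NP-completeness, and declare the whole vertex set to be the modulator. The output size is polynomial in $|X'|$, with degree independent of $d$.

For the lower bound, $\Delta_1$ has depth $2$. The set $\{b_j,a_{j+1}\}$ is a root of $\Delta_{2j}$, so $\operatorname{depth}(\Delta_{2j})\le1+\operatorname{depth}(\Delta_j)$. Thus $\Delta_{2^{d-2}}$ has depth at most $d$. Now apply (K2) and Lemma 8(a) below. ∎

## 4. The two obstructions

**Lemma 8.**

*(a) $\Delta_t$ has a minimal blocking set of size $t+2$.*

*(b) The $t$ singletons form a minimal blocking set of $Q_t$.*

*(c) A minimal blocking set of a graph is a minimal blocking set of each of its odd subdivisions.*

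*Proof.* (a) This is known; see [4]. We have $\alpha(\Delta_t)=t$. Deleting $Y=\{a_1,y_1,\dots,y_t,b_t\}$ leaves a path on $2t-2$ vertices, so $Y$ blocks. Minimality is witnessed by the sets $\{a_1,\dots,a_t\}$, $\{b_1,\dots,b_t\}$ and $\{b_1,\dots,b_{i-1},y_i,a_{i+1},\dots,a_t\}$.

(b) We count arcs, in the spirit of Katona's circle method. The non-singleton vertices form $N=m(m-3)/2$ complementary pairs, and each pair is an edge. So an independent set without singletons has size at most $N$.

For even $i$, the vertices containing $i$ form an independent set of size $N+1$ whose only singleton is $\{i\}$. It therefore suffices to prove $\alpha(Q_t)\le N+1$.

Let $I$ be an independent set containing $\sigma$ singletons. We may assume $\sigma\ge2$. For $2\le\ell\le m-2$, let $n_\ell$ be the number of arcs of length $\ell$ in $I$. Put
$$\delta_\ell=m-n_\ell-n_{m-\ell}\ge0,\qquad \delta=\sum_{\ell=2}^{m-2}\delta_\ell .$$
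Then $|I|=\sigma+N-\delta/2$. We show that $\delta\ge2\sigma$.

Call an arc *open* if its complement is not in $I$. There are $m-n_{m-\ell}=n_\ell+\delta_\ell$ open arcs of length $\ell$. If $A\in I$ has length $\ell\le m-3$, then both arcs of length $\ell+1$ containing $A$ are open, because their complements are adjacent to $A$. No arc of length $2$ contains two even points. Hence
$$n_2+\delta_2=m-n_{m-2}\ge2\sigma,\tag{4}$$
$$n_{\ell+1}+\delta_{\ell+1}\ge n_\ell\qquad(2\le\ell\le m-3).\tag{5}$$
Inequality (5) is strict unless $n_\ell\in\{0,m\}$, because $|S\cup(S-1)|>|S|$ for every nonempty proper subset $S$ of $\mathbb Z_m$. There are three cases.

* If some $n_j=0$, summing (5) over $\ell<j$ gives $\delta\ge n_2+\delta_2\ge2\sigma$.
* If some $n_j=m$, summing (5) over $\ell\ge j$ gives $\delta\ge m-n_{m-2}\ge2\sigma$.
* Otherwise all $m-4$ inequalities (5) are strict. Summing them and using (4) gives $\delta\ge(n_2+\delta_2)+(m-4)-n_{m-2}\ge4\sigma-4\ge2\sigma$.

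(c) It suffices to treat the graph $H'$ obtained from $H$ by replacing one edge $uv$ by a path $uabv$. Let $Y\subseteq V(H)$. Every independent set of $H-Y$ extends in $H'-Y$ by $a$ or $b$. Every independent set of $H'-Y$ becomes an independent set of $H-Y$ after deleting at most one of $a,b,u$. So $\alpha(H'-Y)=\alpha(H-Y)+1$ for all such $Y$. ∎

**Lemma 9.** *$Q_t$ can be embedded in the projective plane so that some one-sided simple closed curve $\gamma$ avoids the vertices and crosses every edge an odd number of times.*

*Proof.* Use the disc of radius $2t$ with antipodal boundary points identified. For an arc $A=\{i,\dots,i+\ell-1\}$, let $\varphi(A)=2\pi(i+(\ell-1)/2)/m$. Call a vertex *short* if its length is at most $t-1$, and *long* otherwise.

Place a short vertex $A$ at radius $2|A|$ and angle $\varphi(A)$. A long vertex is the complement of an arc $A$ with $2\le|A|\le t$; place it at radius $2|A|-1$ and angle $\varphi(A)$. There are three kinds of edges.

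* An edge from a short vertex of length $\ell$ to its complement is drawn radially between the radii $2\ell-1$ and $2\ell$.
* An edge with length sum $m-1$ joins a short vertex at radius $2\ell$ to a long vertex at radius $2\ell+1$, with angles differing by $\pi/m$. These edges form a zigzag, or part of one, in that annulus.
* An edge between complementary arcs of length $t$ has antipodal ends. It is drawn radially through the boundary.

This is an embedding. Initially let $\gamma$ be the image of the boundary of the disc. It crosses the edges of the third kind once and no other edge. Edges of the third kind have no short end, and every other edge has exactly one.

Now push $\gamma$ across each short vertex in turn. That is, choose a curve in general position from $\gamma$ to the vertex, otherwise disjoint from $\gamma$, and reroute $\gamma$ around a thin neighbourhood of this curve. This changes the crossing parity of exactly the edges at that vertex. At the end all parities are odd. ∎

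## 5. The structure theorem

Fix $t\ge3$. Call a graph *$t$-free* if no subgraph is an odd subdivision of $\Delta_t$ or of $Q_t$.

### 5.1 Chains

A *switch from $u$ to $v$*, where $u\ne v$, is a graph containing $u$–$v$ paths of both parities. An *$r$-chain from $v_0$* is a sequence of subgraphs $S_1,\dots,S_r$ such that

* $S_i$ is a switch from $v_{i-1}$ to $v_i$,
* $S_i$ and $S_{i+1}$ share only $v_i$, and
* non-consecutive switches are disjoint.

**Lemma 10.** *A graph is not $t$-free if it contains either of the following:*

*(a) a $(2t-1)$-chain;*

*(b) disjoint 2-connected non-bipartite subgraphs $B_1,\dots,B_{2t-1}$, together with disjoint paths $L_i$ from $B_i$ to $B_{i+1}$ (for $1\le i\le 2t-2$) having no internal vertex in any $B_j$.*

*Proof.* (a) In $S_{2i-1}$, link $v_{2i-2}$ and $v_{2i-1}$ by disjoint paths to vertices $a_i$ and $b_i$ of an odd cycle. This cycle consists of an odd and an even $a_i$–$b_i$ path. Let $y_i$ be the neighbour of $a_i$ on the even one. The cycle is then an odd subdivision of the triangle $a_ib_iy_i$. Choose a route through $S_{2i}$ that makes the resulting $b_i$–$a_{i+1}$ path odd. This gives an odd subdivision of $\Delta_t$.

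(b) The graphs $B_i\cup L_i$, followed by $B_{2t-1}$, form a $(2t-1)$-chain. ∎

### 5.2 Walls

The arguments in this subsection follow a pattern known from Reed [15] and from Huynh, Joos and Wollan [11]. We give them in full because we must control the parity of each subdivided edge, and not only of each cycle.

Take the grid on $[n]\times[2n]$. Delete the edges $(i,j)(i+1,j)$ with $i+j$ odd, and then the two vertices of degree one. An *$n$-wall* is a subdivision of the resulting graph.

An $n$-wall is 2-connected. It is the union of $n$ disjoint horizontal paths, its *rows* $R_1,\dots,R_n$, and $n$ disjoint zigzag paths from top to bottom, its *columns* $C_1,\dots,C_n$. Each $R_i\cap C_j$ is a path. Each row runs from $C_1$ to $C_n$ and meets the columns in order. Each column likewise meets the rows in order. We write $P[a,b]$ for the subpath of a path $P$ between $a$ and $b$.

Let $W$ be a bipartite wall in $H$, with a fixed proper 2-colouring. Select columns $C'_1,\dots,C'_s$ and rows $R'_0,\dots,R'_s$ of $W$, in their natural order. Let $x_{ij}$ be the first vertex of $C'_j$, from the top, that lies on $R'_i$. If all $x_{ij}$ have the same colour, we call
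$$M=\bigcup_{j=1}^sC'_j[x_{0j},x_{sj}]\ \cup\ \bigcup_{i=1}^sR'_i[x_{i1},x_{is}]$$
a *frame of order $s$*. Its *pins* are the vertices $x_{0j}$. A *handle* is an odd path in $H$ that joins two pins and has no other vertex in $M$. Every path in $M$ between two of the vertices $x_{ij}$ is even.

**Lemma 11.** *There is $h=h(t)$ such that no frame of order $2h$ in a $t$-free graph has $h$ disjoint handles.*

*Proof.* Let $q$ be the total number of crossings of $\gamma$ with $Q_t$ in Lemma 9, and let $\ell=\max\{q,2t-1\}$. Two disjoint handles are in series, nested or crossing, according to the order of their pins. By Ramsey's theorem, choose $h\ge\ell$ so that any $h$ disjoint handles include $\ell$ that are pairwise of the same type. Suppose such handles exist. Ignore the unused columns and renumber the others.

For a set $J$ of two or three column indices and for $i\ge1$, define the tree
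$$\Gamma(J,i)=R'_i[x_{i,\min J},x_{i,\max J}]\ \cup\ \bigcup_{j\in J}C'_j[x_{0j},x_{ij}].$$
Its leaves are the pins indexed by $J$. Its *centre* is $x_{ij}$, where $j$ is the second smallest element of $J$. It is a subdivided star with this centre.

*Series.* Handle $i$ joins pins $2i-1$ and $2i$, and forms an odd cycle with $\Gamma(\{2i-1,2i\},1)$. These cycles are disjoint. Consecutive ones are joined by disjoint subpaths of $R'_1$. Lemma 10(b) gives a contradiction.

*Nested.* Handle $i$ joins pins $\ell+1-i$ and $\ell+i$, and forms an odd cycle $B_i$ with $\Gamma(\{\ell+1-i,\ell+i\},i)$. These cycles are disjoint. Let $L_i$ follow $R'_i$ from $x_{i,\ell+i}$ until it first meets $C'_{\ell+i+1}$; that vertex lies on $B_{i+1}$. Again Lemma 10(b) gives a contradiction.

*Crossing.* Keep $q$ of the handles, and renumber the columns so that handle $i$ joins pins $i$ and $q+i$.

Cut the projective plane along $\gamma$. The result is a disc with $2q$ marked boundary points. Number them cyclically, so that points $i$ and $q+i$ are copies of the same crossing. Every edge of $Q_t$ is cut, so the drawing falls into disjoint connected fragments. There is a star with two or three marked points for each vertex of $Q_t$. All other fragments are chords with two marked points.

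The index sets of the fragments partition $[2q]$ into at most $q$ sets. List them as $J_1,J_2,\dots$ in nondecreasing order of $\max J_i-\min J_i$. Let $i\ne i'$. Since the fragments are disjoint, if one element of $J_{i'}$ lies between $\min J_i$ and $\max J_i$, then all do, and so $i'<i$.

The trees $\Gamma(J_i,i)$ are pairwise disjoint. Indeed, they use different rows and different columns. The row part of tree $i$ could meet a column part of tree $i'$ only if $i<i'$ and an element of $J_{i'}$ lay between $\min J_i$ and $\max J_i$. We have just excluded this.

These trees and the $q$ handles therefore form a subdivision of $Q_t$, in which each vertex of $Q_t$ is represented by the centre of its tree. The path representing an edge $e$ consists of even paths in $M$ and of one handle for each crossing of $e$ with $\gamma$. The number of these handles is odd, and each has odd length. So the subdivision is odd, a contradiction. ∎

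**Lemma 12.** *There is $\theta=\theta(t)$ with the following property. Let $H$ be $t$-free, and let $\mathcal B$ be a family of pairwise intersecting connected subgraphs of $H$. Then there are a set $Z$ with $|Z|\le\theta$ and a possibly empty root $B$ of $H-Z$ such that $Z\cup B$ meets every member of $\mathcal B$.*

*Proof.* Take $h$ from Lemma 11, and put
$$s=2h,\qquad n=\max\{2s(4s+1),\ 8s+s4^s+1\},\qquad \theta=\max\{4s,\ g((2t-1)n)\}.$$
If $\mathcal B$ can be hit by at most $\theta$ vertices, we are done. Otherwise let $W_0$ be the $((2t-1)n)$-wall given by (K5).

The first $n$ rows of $W_0$ span $2t-1$ disjoint $n$-walls, lying side by side and joined along the first row. By Lemma 10(b), one of them is bipartite. Call it $W$, and let $R_i$ and $C_j$ denote its rows and columns. Call its first $4s$ rows *top*, the next $4s$ rows *middle*, and the others *bottom*.

On each $C_j$, choose a vertex $a_j$ of the segment joining the last top row to the first middle row. Choose them all of the same colour, which is possible because each segment contains an edge. Let $A=\{a_1,\dots,a_n\}$.

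A top row, a middle row and at least two columns determine a *ladder*. It consists of the column segments joining the two rows, together with the parts of the two rows between the outermost segments. A ladder is 2-connected and contains $a_j$ for each of its columns $C_j$.

**Case 1: $H$ has no $2s$ disjoint odd $A$-paths.** By (K4), some set $Z$ with $|Z|\le4s-2$ meets all odd paths with both ends in $A$. Take a top row and a middle row avoiding $Z$, and all columns of $W$ avoiding $Z$. Let $B$ be the vertex set of the block of $H-Z$ containing their ladder. This block contains two vertices of $A$ and no odd path between them, so it is bipartite. Hence $B$ is a root of $H-Z$.

Suppose a member of $\mathcal B$ lies in a component $D$ of $H-Z-B$. Obtain $Z^+$ from $Z$ by adding the neighbour of $D$ in $B$, if there is one. Then $D$ is a component of $H-Z^+$, and $|Z^+|<n$. So some column of $W_0$ that extends a column $C_j$ of $W$ avoids $Z^+$. By (K5), this column lies in $D$. But it contains $a_j\in B$, a contradiction. Thus $Z$ and $B$ are as required.

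**Case 2: $H$ has $2s$ disjoint odd $A$-paths.** We show that this is impossible.

Let $F_j$ be the tree formed by $C_j$ and the row segments leading from $C_j$ to $C_{j+1}$, without their ends on $C_{j+1}$. Let $F_n=C_n$. These trees partition $V(W)$. Choose a family $\mathcal P$ of $2s$ disjoint odd $A$-paths with as few edges outside $\bigcup_jE(F_j)$ as possible.

We claim that $\mathcal P$ meets $F_j$ only if $a_j$ is an end of a path in $\mathcal P$. Suppose otherwise. Follow a path in $F_j$ from $a_j$ until it first meets $\mathcal P$, at an internal vertex $w$ of some $P\in\mathcal P$. Continuing along $P$ in either direction gives an $A$-path. Since $P$ is odd, one of these two paths is odd; use it in place of $P$. The discarded part of $P$ joins $w\in F_j$ to another tree, so it has an edge outside all the trees. This contradicts the choice of $\mathcal P$ and proves the claim.

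Thus $\mathcal P$ meets only $4s$ of the trees. Since $n\ge2s(4s+1)$, it avoids $2s$ consecutive trees. For each bottom row, record the colours of the first vertices of the corresponding $2s$ columns on that row. There are more than $s4^s$ bottom rows, so $s+1$ of them have the same record. In that record, $s$ columns have the same colour. These rows and columns give a frame $M$ of order $s$. It is disjoint from $\mathcal P$ and from every ladder.

Delete from $H$ all vertices of $M$ except the pins, and apply (K4) to the set of pins. By Lemma 11, some set $Z'$ with $|Z'|\le2h-2=s-2$ meets every handle of $M$.

Each vertex of $Z'$ lies on at most one path of $\mathcal P$ and at most one column of $W$. Hence some $P\in\mathcal P$ avoids $Z'$ together with the two columns containing its ends. Two of the columns used for $M$ also avoid $Z'$, as do a top row and a middle row. Let $L$ be the ladder of these four columns and two rows.

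The graph $L\cup P$ is 2-connected and avoids $M$ and $Z'$. It is non-bipartite, because the ends of the odd path $P$ are joined by an even path in $L$.

Follow each of the two chosen frame columns from its last vertex in $L$ down to its pin. These two paths avoid $P$ and $Z'$, and meet $M$ only in the pins. Their upper ends are joined in $L\cup P$ by paths of both parities. One of these choices gives a handle avoiding $Z'$, a contradiction. ∎

### 5.3 Proof of Theorem 2

Put $f(r)=r(\theta+3)$. We prove the following by induction on $r\ge1$.

> If $H$ is connected and $t$-free, and has no $r$-chain from some vertex $v$, then $\operatorname{depth}(H)\le f(r)$.

By Lemma 10(a), it follows that $t$-free graphs have depth at most $f(2t-1)$.

For $r=1$ we have $T(H,v)=V(H)$, so the depth is $1$.

Now suppose $H$ has no $(r+1)$-chain from $v$. Call a connected subgraph *heavy* if its depth exceeds $f(r)$. By induction, a heavy subgraph contains an $r$-chain from each of its vertices.

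Let $T=T(H,v)$. Let $D$ be any component of $H-T$, let $u$ be its neighbour in $T$, and put $H'=H[V(D)\cup\{u\}]$. We make three claims.

**(A) $H'$ has no $(r+1)$-chain from $u$.** Otherwise, add a $v$–$u$ path of $H[T]$ to the first switch to obtain an $(r+1)$-chain from $v$.

**(B) $H'$ is a switch from $u$ to every $w\in V(D)$.** Since $w\notin T$, there are $v$–$w$ paths of both parities. Each consists of a $v$–$u$ path in the bipartite graph $H[T]$, followed by a $u$–$w$ path in $H'$.

**(C) Any two connected subgraphs of $D$ of depth at least $f(r)+2$ intersect.** Suppose two are disjoint. Since $D$ is connected, their vertex sets extend to a partition $V(D)=K_1\cup K_2$ into sets inducing connected subgraphs. Both have depth at least $f(r)+2$. We may assume that $u$ has a neighbour in $K_1$. Put $F=H[K_1\cup\{u\}]$ and $T'=T(F,u)$.

If some $w\in K_1\setminus T'$ had a neighbour $z\in K_2$, then $F$ together with the edge $wz$ would be a switch from $u$ to $z$. Appending an $r$-chain from $z$ in the heavy graph $H[K_2]$ would contradict (A). So there is no edge between $K_1\setminus T'$ and $K_2$.

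Since $T'$ is a root of $F$, some component $D'$ of $F-T'$ is heavy. It has exactly one neighbour $u'$ in $T'$ and none in $K_2$. Thus $u'$ is its only neighbour in $H'$. As $D$ is connected and $D'\ne D$, we have $u'\in V(D)$.

By (B), $H'$ contains $u$–$u'$ paths of both parities. They cannot enter $D'$, so $H'-V(D')$ is a switch from $u$ to $u'$. Append an $r$-chain from $u'$ in the heavy graph $H[V(D')\cup\{u'\}]$. This contradicts (A) and proves (C).

By (C), Lemma 12 applies to the family of connected subgraphs of $D$ of depth at least $f(r)+2$. It gives a set $Z$ with $|Z|\le\theta$ and a root $B$ of $D-Z$ such that $\operatorname{depth}(D-Z-B)\le f(r)+1$. Hence $\operatorname{depth}(D)\le f(r)+2+\theta$. This holds for every component $D$ of $H-T$, so
$$\operatorname{depth}(H)\le f(r)+3+\theta=f(r+1).\qquad∎$$

## 6. The dichotomy and its limits

**Proof of Theorem 1.** Lemma 6 gives 3 ⇒ 2, and Lemma 8 gives 2 ⇒ 4. Since $\mathcal F$ is subgraph-closed, Theorem 2 gives 4 ⇒ 3. Theorem 3 gives 3 ⇒ 1: its output is an instance of VC/$\mathcal F$, because the output modulator is the whole vertex set. Under condition (a), (K2) gives 1 ⇒ 2.

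Finally, assume condition (b) and suppose that 4 fails. Then $\mathcal F$ contains $\Delta_t$ or $Q_t$ for every $t\ge3$. As $\Delta_t\subseteq\Delta_{t+1}$, it contains either all $\Delta_t$, or $Q_t$ for all large $t$. Given $p$, we can therefore construct, in time polynomial in $p$, a graph $H\in\mathcal F$ and a minimal blocking set $Y$ of $H$ with $|Y|\ge p$.

Take a Vertex Cover instance in which $G-X$ is a clique $K$ on $p\ge1$ vertices. Choose a surjection $\pi:Y\to V(K)$. Obtain $G'$ by replacing $K$ with $H$ and giving each $y\in Y$ the neighbours of $\pi(y)$ in $X$.

For $S\subseteq X$, we have $Y\subseteq N_{G'}(S)$ exactly when $V(K)\subseteq N_G(S)$. Since $Y$ is a minimal blocking set,
$$\alpha(H-N_{G'}(S))=\alpha(H)-1+\alpha(K-N_G(S)).$$
So $\alpha(G')=\alpha(G)+\alpha(H)-1$, and the value $\alpha(H)$ is known from the proof of Lemma 8. Also $G'-X=H\in\mathcal F$. A polynomial kernel for VC/$\mathcal F$ would thus contradict (K3). ∎

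**Proof of Corollary 4.** By Lemma 9, every odd cycle of $Q_t$ crosses $\gamma$ an odd number of times, and so is one-sided. Any two one-sided closed curves in the projective plane meet. Hence $Q_t$ has no two disjoint odd cycles. Apply the preceding reduction with $H=Q_t$. ∎

**Some closure condition is necessary.** Let $\Delta'_t$ be $\Delta_t$ with every edge replaced by a path of length $2^t+1$. Let $\mathcal F$ consist of all subgraphs of the graphs $\Delta'_t$. By Lemma 8, mmbs is unbounded on $\mathcal F$. Nevertheless, VC/$\mathcal F$ has a polynomial kernel.

To see this, consider an $n$-vertex instance. If $G-X\subseteq\Delta'_t$ has a cycle, then $2^t\le n$. So $G-X$ has at most $\log_2n$ cycles, and they are disjoint. Pick one vertex from each, forming a set $X'$. If $|X|\le\log_2n$, solve the instance in polynomial time by trying all subsets of $X\cup X'$. Otherwise $X\cup X'$ is a modulator to forests of size at most $2|X|$, and Theorem 3 applies.

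**Hereditary classes.** We do not settle classes that are closed only under induced subgraphs. For them, statements 2 and 3 differ: complete tripartite graphs have $\operatorname{mmbs}\le3$ but unbounded depth. It remains open whether 1 and 2 are equivalent for hereditary classes closed under disjoint union.
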